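\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\enc}{\langle\mathrm{enc}\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Top}{top}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Single-Exponential FPT Algorithm for\\ Makespan Minimization on Uniform Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a schedule of minimum makespan on machines with arbitrary speeds can be computed in time $(2p_{\max}/d)^{O(d)}$ times a polynomial in the input length. Here $p_{\max}$ is the largest and $d$ the number of distinct integer processing times. In particular, the parameter dependence is $2^{O(p_{\max})}$. The best previous bound was $p_{\max}^{O(d)}$, which can be as large as $2^{\Theta(p_{\max}\log p_{\max})}$, and no better bound was known for identical machines.

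The algorithm is deterministic and allows both jobs and machines to be given with multiplicities in binary. It rests on a new proximity theorem for partitioning numbers into many parts and on a short description of the structure of extremal schedules.
\end{abstract}

\section{Introduction}
We study how to distribute jobs among machines of different speeds so that the last machine finishes as early as possible.

\defproblem{Makespan Minimization on Uniform Machines}{Processing times $p_1,\dots,p_n\in\N$ and speeds $s_1,\dots,s_m\in\N$.}{Partition the jobs into sets $A_1,\dots,A_m$ minimizing $\max_i\sum_{j\in A_i}p_j/s_i$.}

The problem is strongly NP-hard even on identical machines. Exact algorithms are therefore commonly measured by their dependence on $p_{\max}=\max_j p_j$ and on the number $d\le p_{\max}$ of distinct processing times. The first fixed-parameter tractable (FPT) algorithm in $p_{\max}$, for identical machines, is due to Mnich and Wiese~\cite{MW}. Through $n$-fold integer programming one obtains a dependence of $p_{\max}^{O(d^2)}$ for uniform machines~\cite{KK,KZ}. Rohwedder~\cite{Roh} lowered this to $p_{\max}^{O(d)}$. Jansen, Kahler, Pirotton, and Tutas~\cite{JKPT} had reached that bound for few distinct speeds, and they later combined their method with his to handle binary multiplicities in general.

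To our knowledge, $p_{\max}^{O(d)}$ is still the best known bound, also for identical machines. In terms of $p_{\max}$ alone it reads $2^{O(p_{\max}\log p_{\max})}$. The logarithm arises because the underlying dynamic programs keep $d$ job counters, each of which is known in advance only up to an error of $p_{\max}^{O(1)}$.

\paragraph{Our contribution.}
We replace $p_{\max}$ in the base by the ratio $2p_{\max}/d$. Let $\enc$ denote the length of the input.

\begin{theorem}\label{thm:main}
Makespan Minimization on Uniform Machines can be solved deterministically in time
\[
 (2p_{\max}/d)^{O(d)}\,\enc^{O(1)}\ \le\ 2^{O(p_{\max})}\,\enc^{O(1)}\ .
\]
This also holds if jobs and machines are given with binary multiplicities.
\end{theorem}

The exponent matches the previous one for $d\le p_{\max}^{1-\Omega(1)}$ and is asymptotically smaller in the whole remaining range. Its hidden constant is very large, and we have not tried to optimize it. As in~\cite{Roh}, we work with a version of the problem in which all loads are prescribed.

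\defproblem{Multiway Partitioning}{Job sizes $p_1,\dots,p_n\in\N$ and targets $T_1,\dots,T_m\in\N$ with equal sums.}{Assign the jobs to machines so that machine $i$ has load exactly $T_i$.}

One ingredient is the following proximity theorem. It says that the jobs on any set of machines can be steered close to any fractional choice with the right total size. For $m=O(p_{\max})$ and $d=\Omega(p_{\max})$, the error is constant for a typical job size, however large the targets are.

\begin{theorem}\label{thm:prox}
Consider a feasible instance of Multiway Partitioning with $b_a$ jobs of size $a$, and a set $L$ of machines. Let $z_a\in[0,b_a]$ be reals with $\sum_a az_a=\sum_{i\in L}T_i$. Then there is a solution in which the numbers $b^L_a$ of jobs of size $a$ on the machines of $L$ satisfy
\[
 \sum_a|b^L_a-z_a|^{1/20}=O(p_{\max}+m)\ .
\]
\end{theorem}

\paragraph{Other related work.}
A reduction of Chen, Jansen, and Zhang~\cite{CJZ} excludes a dependence of $2^{O(p_{\max}^{1-\varepsilon})}$ for every $\varepsilon>0$. It was stated under the exponential time hypothesis, which recent manuscripts claim to refute, but the weaker Satisfiability Hypothesis suffices for bounds of this form, see~\cite{MIT,Jan}. We do not prove a matching lower bound, and a dependence of $2^{o(p_{\max})}$ remains possible.

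With binary multiplicities, uniform machines are NP-hard already for $d=6$~\cite{KZ}, whereas Bin Packing is FPT in $d$ with a doubly exponential dependence~\cite{KoKu}. Jansen, Ohnesorge, and Schumacher~\cite{JOS} extended the bound $p_{\max}^{O(d)}$ to Multiple Knapsack. Jansen~\cite{Jan} recently gave a $(1+\varepsilon)$-approximation with dependence $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$.

\paragraph{Overview of techniques.}
Our dynamic program halves the instance recursively, following Jansen and Rohwedder~\cite{JR}. Its elementary step cuts a target into smaller ones, as in the models of~\cite{Dyc,BDJR,Jan}. It is fast if each half can be described by $O(d\log(2p_{\max}/d))$ bits. When there are few distinct targets, this follows from Theorem~\ref{thm:prox}, see Section~\ref{sec:prox}. That theorem is proved by absorption in the spirit of~\cite{RRS}, with an absorber that imitates McNaughton's wrap-around rule~\cite{McN}.

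Uniform machines can have many more than $p_{\max}$ distinct targets, and then it matters how the machines are divided. In Section~\ref{sec:extremal} we choose a solution whose machines are as diverse as possible, measured through almost divisors as in dense Subset Sum~\cite{GM,BW}. A machine with a large target and low diversity is mostly filled with multiples of one number. The targets of such machines lie on arithmetic progressions that cannot cross unless their differences have a large common divisor. In Section~\ref{sec:order} we guess these progressions approximately and sort the machines along them. This uses the container method of Kleitman and Winston~\cite{KW}. Section~\ref{sec:cut} shows that the diverse part of each machine can be cut into pieces with few distinct loads. Section~\ref{sec:main} combines these results with the modular argument of~\cite{Roh}, which bounds the targets, and Section~\ref{sec:hm} treats binary multiplicities.

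\paragraph{Notation.}
Let $P=p_{\max}$, let $D$ be the set of job sizes, and let $R=2P/d\ge2$. Note that $P\le R^d$. We write multisets of positive integers as vectors of multiplicities, with unit vectors $e_a$ and $e_0=0$. The multiset of all jobs is $b$, and $|x|$ is the cardinality of $x$. For a real vector $x$ and $0<q\le1/3$ put
\[
 \ell(x)=\sum_a a|x_a|\qquad\text{and}\qquad\Phi_q(x)=\sum_a|x_a|^q\ .
\]
Both functions are subadditive, and we call $\ell(x)$ the \emph{load} of $x$. A solution consists of multisets $x_i$ with $\sum_ix_i=b$ and $\ell(x_i)=T_i$.

\begin{lemma}\label{lem:phi}
Let $1/q\ge3$ be an integer.
\begin{enumerate}[(a)]
\item If $x$ has at most $s$ nonzero entries, then $\Phi_q(x)\le2s^{1-2q}\ell(x)^q$.
\item There are $(2+B/s)^{O(s/q)}$ vectors $x\in\Z^s$ with $\Phi_q(x)\le B$.
\end{enumerate}
\end{lemma}
\begin{proof}
H\"older's inequality gives $\Phi_q(x)\le\ell(x)^q\bigl(\sum_{a\le s}a^{-q/(1-q)}\bigr)^{1-q}$, which implies~(a). For (b), let $n_a=\lfloor|x_a|^q\rfloor+1$. These numbers sum to at most $B+s$, so there are at most $(e(1+B/s))^s$ choices for them. Each choice comes from at most $\prod_a2n_a^{1/q}\le2^s(1+B/s)^{s/q}$ vectors.
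\end{proof}

The proof of (b) also shows how to enumerate these vectors.

\section{Proximity for Multiway Partitioning}\label{sec:prox}
We first prove Theorem~\ref{thm:prox}. Let $Q=\max\{P,m\}$. Sort the sizes by decreasing multiplicity, and call an index $j$ \emph{dense} if the $j$th multiplicity is at least $(24Q/j)^{10}$. Every solution has $|b^L_a-z_a|\le b_a$. Hence the indices that are not dense contribute at most $\sum_{j\le d}(24Q/j)^{1/2}=O(Q)$, and we may assume that a dense index exists.

Let $j$ be the largest dense index and $k=24Q/j\ge24$. We construct a solution with
\begin{equation}\label{eq:goal}
 \ell(b^L-z)=O(k^4Q^2)\ .
\end{equation}
By Lemma~\ref{lem:phi}(a), the first $j$ sizes then contribute $O(j^{0.9}(k^4Q^2)^{0.05})=O(Q)$, as required. We use the following consequence of a bound on the Frobenius number.

\begin{proposition}[Erd\H os and Graham~\cite{EG}]\label{prop:eg}
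If $B\subseteq\{1,\dots,P\}$ has greatest common divisor $g$, then every multiple of $g$ that is at least $2P^2/|B|$ is a sum of elements of $B$, repetitions allowed.
\end{proposition}

\subsection{Construction}
Let $A$ consist of those of the first $j$ sizes that are at least $Q/k$. Then $|A|\ge Q/k$, and each size in $A$ has at least $k^{10}$ jobs. Choose $g\in\N$ maximizing $\sqrt g\,|A\cap g\Z|$ and let $B=A\cap g\Z$. From $Q/k\le\sqrt g\,|B|\le Q/\sqrt g$ we get $g\le k^2$ and $|B|\ge Q/k^2$. Since $\frac34\sqrt2>1$, every subset of $B$ with at least $\frac34|B|$ elements has greatest common divisor exactly $g$. Fix a multiple $W$ of $8g$ with $24k^2Q\le W\le32k^2Q$, and note that $gP\le W$. Call a machine \emph{big} if $T_i\ge5W$.

\paragraph{Phase I: reserving jobs.}
Start from any solution. Machines that are not big keep all their jobs. Among any $g$ integers, some nonempty subset has a sum divisible by $g$. So each big machine can keep fewer than $g$ of its jobs whose load is congruent to $T_i$ modulo $g$. The uncovered part of its target is then a multiple of $g$ and at least $4W$.

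A \emph{$t$-gadget} is a pair of disjoint job sets with loads $t$ and $W-t$. From the unassigned jobs we form two families of disjoint gadgets. Each family has one $t$-gadget for every multiple $t$ of $g$ in $[W/8,7W/8)$, so there are $G=3W/(2g)\ge36Q$ gadgets in total.

The gadgets can be found greedily. Call a job \emph{reserved} if it was kept or belongs to a gadget. At any time the reserved jobs have load at most $5Wm+GW\le1600k^4Q^2$, so at most $1600k^5Q$ of them have a size in $B$. Thus at most $3200Q/k^5\le|B|/4$ sizes in $B$ have more than half of their jobs reserved. By Proposition~\ref{prop:eg}, the other sizes in $B$ represent every multiple of $g$ in $[W/8,7W/8]$. A representation has at most $32k^3\le k^{10}/2$ terms, so enough jobs are available.

\paragraph{Phase II: placing bundles.}
Let $y$ be the multiset of unreserved jobs. Its load is divisible by $g$. Define $y'=g\lfloor\min\{y,z\}/g\rfloor$ coordinatewise. Split each of $y'$ and $y-y'$ into \emph{bundles} of at most $g$ jobs with load divisible by $g$. List the bundles with those of $y'$ first, and the big machines with those of $L$ first. Put the next bundle on the current machine if at least $4W$ of its target stays uncovered, and otherwise move on to the next machine.

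All bundles are placed. Otherwise the total uncovered amount would be less than $5Wm<GW$, although the gadgets are still unassigned.

\paragraph{Phase III: placing gadgets.}
Let $r_1,\dots,r_N\ge4W$ be the uncovered amounts of the big machines. They are multiples of $g$ with sum $GW$. For $i=1,\dots,N-1$, choose an unused $t$-gadget of the first family and an unused $t'$-gadget of the second with
\[
 t+t'\equiv r_1+\dots+r_i\pmod W\ .
\]
This is possible because $N\le W/(24g)$, so in each family the unused values cover more than half of the group $g\Z/W\Z$. Give the sets of load $t$ and $t'$ to machine $i$, and the other two sets to machine $i+1$. Each machine $i\le N$ thereby receives a load of at most $4W$ that is congruent to $r_i$ modulo $W$. The unused gadgets have load $W$ each and fill the remaining gaps exactly.

\subsection{Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:prox}]
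The multiset $b-y$ of reserved jobs has load $O(k^4Q^2)$. If all bundles of $y'$ are on machines of $L$, then $z_a-b^L_a\le z_a-y'_a\le b_a-y_a+g$ for all $a\in D$. Otherwise no bundle of $y-y'$ is on a machine of $L$, and $b^L-z\le b-y$. So the positive or the negative part of $b^L-z$ has load $O(k^4Q^2)$. Both parts have the same load because $\ell(b^L)=\ell(z)$. This proves~\eqref{eq:goal}.
\end{proof}

We apply the theorem to halve instances with few distinct targets. Fix a set $S\subseteq\N$ with $|S|\le2P$. An \emph{$S$-instance} $(b,f,o)$ is a feasible, possibly empty, instance with jobs $b$ and multiset of targets $f+o$, where $f$ is supported on $S$ and $|o|\le2$. For $k\ge0$ and $0\le r<2^k$, the \emph{children} of $(k,r)$ are $(k+1,r)$ and $(k+1,r+2^k)$.

\begin{lemma}\label{lem:halve}
For every $S$-instance $(b,w,0)$ there are $S$-instances $(b_{k,r},f_{k,r},o_{k,r})$, equal to $(b,w,0)$ for $k=0$, with the following properties. The two children of an instance together have the same jobs as that instance. They also have the same targets, except that one target may be split into two. Moreover,
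\[
 \|f_{k,r}-2^{-k}w\|_\infty\le1,\quad \ell(b_{k,r})\le2^{-k}\ell(b)+2P,\quad \Phi_{1/20}(b_{k,r}-2^{-k}b)=O(P)\ .
\]
\end{lemma}
\begin{proof}
It suffices to split any $S$-instance $(b,f,o)$ into two, each of which, say $(b',f',o')$, satisfies $\|f'-f/2\|_\infty\le1/2$, $|\ell(b')-\ell(b)/2|\le P$, and $\Phi_{1/20}(b'-b/2)=O(P)$. The errors then add up in geometric series.

Fix a solution and pair up as many machines of $f$ with equal targets as possible. Each pair will give one machine to the left instance and one to the right. Line up the at most $|S|+2$ unpaired machines, with those of $o$ at the two ends. Let $y$ be their jobs, listed in this order. Cut the list after a prefix of load $\mu\ell(y)$, where $|\mu-\frac12|\,\ell(y)\le P$. If the cut falls inside a machine, split that machine into two and count these in $o'$ on their respective sides. Each side has $|o'|\le2$, and the first two bounds hold.

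For the third bound we round as in~\cite{BG}. Let $(x_t,x'_t)$ be the contents of the pairs. Take a vertex of the nonempty polytope of all $\theta$ with $0\le\theta_t\le1$ and $\sum_t(\theta_t-\frac12)(x_t-x'_t)=0$. It has at most $d$ fractional entries. If $\theta_t$ is integral, put $\theta_tx_t+(1-\theta_t)x'_t$ on the left. The fractional pairs and the unpaired machines form a feasible instance with $O(P)$ machines. Apply Theorem~\ref{thm:prox} to it, with its left machines as $L$ and
\[
 z=\mu y+\sum_{t\text{ fractional}}\bigl(\theta_tx_t+(1-\theta_t)x'_t\bigr)\ .
\]
The jobs $b'$ on the left now satisfy $b'-b/2=(b^L-z)+(\mu-\frac12)y$. The last term has load at most $P$, so Lemma~\ref{lem:phi}(a) gives the bound. The right side has the opposite error.
\end{proof}

\section{Extremal Solutions}\label{sec:extremal}
In Sections~\ref{sec:extremal} to~\ref{sec:cut} we consider a feasible instance with all targets at most $2P^5$. Let
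\[
 K_0=C\lceil R\rceil^{100}\qquad\text{and}\qquad K_j=K_{j-1}^2\quad(j\ge1)\ ,
\]
where $C$ is a sufficiently large integer constant. We use without further comment that $K_0$ is large.

For a multiset $x$ of jobs, let $\nu_g(x)$ be the number of its jobs whose size is not divisible by $g$. The \emph{diversity} of $x$ is
\[
 \lambda(x)=\min_{g\in\{1,\dots,P\}}\bigl(P/g+\nu_g(x)\bigr)\ .
\]
Two numbers $a,a'\le P$ are \emph{$K$-related} if $\gcd(a,a')\ge P/K$. In that case $a'/a$ is a ratio of two integers that are at most $K$. So at most $K^2$ numbers are $K$-related to $a$.

\begin{lemma}\label{lem:div}
Let $x\le y$ be multisets of jobs and $K\in\N$.
\begin{enumerate}[(a)]
\item We have $\lambda(x)\le\lambda(y)\le\lambda(x)+|y-x|$ and $\lambda(x)\le|x|+1$. There are at most $\lambda(x)$ distinct sizes in $x$.
\item The coordinatewise minimum satisfies $\lambda(\min\{x,K\})\ge\min\{\lambda(x),K\}$.
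\item If $\lambda(x)=\lambda(y)\le K$, then some integer $g\ge P/K$ divides all sizes in $y-x$ and all sizes that occur at least $K$ times in $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition, since at most $P/g$ sizes are divisible by $g$. Part (b) follows from $\nu_g(\min\{x,K\})\ge\min\{\nu_g(x),K\}$. For (c), let $g$ attain $\lambda(y)$. Then $P/g\le K$ and $\nu_g(x)=\nu_g(y)<K$.
\end{proof}

Fix a solution that lexicographically maximizes
\begin{equation}\label{eq:pot}
 \Bigl(\ \sum_i\lambda(x_i),\quad\sum_iT_i\lambda(x_i),\quad\sum_i\sum_a\min\bigl\{x_{ia},\sqrt{T_i/P}\bigr\}\ \Bigr)\ .
\end{equation}
The \emph{level} of machine $i$ is the least $j$ with $\lambda(x_i)\le K_j$, and we write $K(i)=K_j$. The machine is \emph{long} if $T_i\ge K(i)^{100}P$, and \emph{short} otherwise. A long machine has $K(i)\le P$, because $T_i\le2P^5$.

A size $a$ is \emph{abundant} on a long machine $i$ if $x_{ia}\ge\sqrt{T_i/P}$. The \emph{direction} $a_i$ of a long machine is a most frequent size on it. By Lemma~\ref{lem:div}(a) it occurs at least $T_i/(PK(i))\ge(T_i/P)^{0.99}$ times, and by Lemma~\ref{lem:div}(c) it is at least $P/K(i)$.

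\begin{lemma}\label{lem:head}
Let $a$ be abundant on a long machine $i$, and let $K=K(i)$. Then $x_i$ is the sum of an \emph{$a$-head} $y$ and a \emph{tail} $x_i-y$ such that:
\begin{enumerate}[(a)]
\item $y\ge\min\{x_i,K\}$, and hence $\lambda(y)=\lambda(x_i)$;
\item $\ell(y)$ is the number in $[2K^2P,2K^2P+a)$ that is congruent to $T_i$ modulo $a$;
\item the tail has at least $K$ jobs of size $a$, and all its sizes are $K$-related to $a_i$;
\item every positive multiple of $a$ up to $T_i-\ell(y)$ is the load of a part of the tail that contains a job of size $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ attain $\lambda(x_i)$. It divides $a$ and $a_i$, and $g\ge P/K$. For every size $c\ne a$ divisible by $g$, move blocks of $a/g\le K$ jobs of size $c$ to the tail as long as at least $K$ such jobs remain. The load of a block is a multiple of $a$ and at most $Ka$. Also move all but $K$ jobs of size $a$. At most $2K\cdot P/g+\nu_g(x_i)\le2K^2$ jobs remain. Moving back at most $2K^3+1$ jobs of size $a$ achieves (b), and (c) holds because $x_{ia}\ge K^{50}$. For (d), take blocks as long as the load stays strictly below the desired value, and fill up with jobs of size $a$. If a block is left over, at most $K$ of these are needed.
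\end{proof}

\begin{lemma}\label{lem:exchange}
Let $i'$ be a long machine and $i$ any machine.
\begin{enumerate}[(a)]
\item Suppose that $a$ is abundant on $i'$, that $3K(i')^2P\le T_i<T_{i'}$, and that $T_i\equiv T_{i'}\pmod a$. Then $\lambda(x_i)\le\lambda(x_{i'})$. If $i$ is long, then $a_i$ and $a$ are $K(i)$-related.
\item Suppose that $i$ is long and that some $T$ with $3\max\{K(i),K(i')\}^2P\le T\le T_i$ and $T<T_{i'}$ satisfies $T\equiv T_i\pmod{a_i}$ and $T\equiv T_{i'}\pmod{a_{i'}}$. Then $a_i$ and $a_{i'}$ are $K(i)$-related.
\item If $i$ is long and $\lcm(a_i,a_{i'})\le\min\{T_i,T_{i'}\}/2$, then $a_i$ and $a_{i'}$ are $K(i)$-related.
\item If $i$ is long, $T_i\le2T_{i'}$, and $a_i$ and $a_{i'}$ are $K(i)$-related, then $a_{i'}$ is abundant on $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $i\ne i'$. Tails refer to the $a$-head in (a) and to the directions otherwise.

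(a) Take a part $z'$ of the tail of $i'$ that has load $T_{i'}-T_i$ and contains a job of size $a$. Give $x_{i'}-z'$ to machine $i$ and $x_i+z'$ to machine $i'$. The former has diversity $\lambda(x_{i'})$. Maximality of the first sum in~\eqref{eq:pot} thus gives $\lambda(x_i+z')=\lambda(x_i)$, and Lemma~\ref{lem:div}(c) yields the second claim. The two machines have swapped their diversities, so maximality of the second sum yields the first claim.

(b) Take parts $z,z'$ of the two tails with loads $T_i-T$ and $T_{i'}-T$, where $z'$ contains a job of size $a_{i'}$. Give $x_{i'}-z'+z$ to machine $i$ and $x_i-z+z'$ to machine $i'$. Both heads stay intact, so by maximality $\lambda(x_i-z+z')=\lambda(x_i-z)=\lambda(x_i)$. Now apply Lemma~\ref{lem:div}(c).

(c) Exchange parts $z,z'$ of the two tails with load $\lcm(a_i,a_{i'})$, where $z'$ contains a job of size $a_{i'}$, and conclude as in (b).

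(d) Suppose not, and let $g=\gcd(a_i,a_{i'})$. Exchange $a_{i'}/g$ jobs of size $a_i$ on $i$ for $a_i/g$ jobs of size $a_{i'}$ on $i'$. Both numbers are at most $K(i)\le(T_i/P)^{0.01}\le(2T_{i'}/P)^{0.01}$, so each direction stays abundant on its machine. No diversity decreases and the third sum in~\eqref{eq:pot} increases, a contradiction.
\end{proof}

For a power of two $H$, let $M_H$ be the set of long machines with $H\le T_i/P<2H$. Let $D_H$ be the set of sizes that are $K(i)$-related to $a_i$ for some $i\in M_H$. It contains all sizes in the tails of these machines.

\begin{lemma}\label{lem:few}
We have $|D_H|\le P/H^{0.02}$.
\end{lemma}
\begin{proof}
We may assume $M_H\ne\emptyset$, so that $H$ is large and $H\le2P^4$. Let $\kappa=(2H)^{0.01}$, which bounds $K(i)$ on $M_H$. Let $s$ be the number of directions in $M_H$. They lie in $[P/\kappa,P]$, and $|D_H|\le s\kappa^2$. If $s<2\kappa^2$, the claim follows from $H\le2P^4$.

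Otherwise pick one machine for each direction and remove $E=\lceil H^{0.9}\rceil$ jobs of that size from it. This changes no diversity. The removed jobs and the resulting gaps form a feasible instance with $s\le P$ machines. By~\eqref{eq:pot} and Lemma~\ref{lem:div}(c), every solution of this instance gives machine $i$ only sizes that are $\kappa$-related to $a_i$.

Let $L$ consist of $\lfloor s/(2\kappa^2)\rfloor$ of these machines. At least $s/2$ of the directions are not $\kappa$-related to the direction of any machine in $L$. Let $z$ equal $\mu E$ on these sizes and $0$ elsewhere, with $\mu$ chosen so that $\ell(z)$ is the total gap of $L$. Then $1/(4\kappa^3)\le\mu\le1$. In every solution, $b^L$ vanishes on the support of $z$. Theorem~\ref{thm:prox} therefore gives
\[
 \frac s2\Bigl(\frac{E}{4\kappa^3}\Bigr)^{1/20}=O(P)\ .
\]
Hence $s\kappa^2=O(PH^{-0.0235})$.
\end{proof}

Define $h(a)=2HP$ for the largest $H$ such that $a$ is the direction of a machine in $M_H$, and $h(a)=0$ if there is none. Every long machine has $T_i\le h(a_i)$. If $h(a)>0$, then some long machine $i'$ with direction $a$ has $h(a)\le2T_{i'}$. By Lemma~\ref{lem:few},
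\[
 \Phi_{1/100}(h/P)\le\sum_HPH^{-0.02}(2H)^{0.01}=O(P)\ .
\]
So by Lemma~\ref{lem:phi}(b) we can guess $h$ among $R^{O(d)}$ possibilities.

\section{Ordering the Machines}\label{sec:order}
A \emph{ray} is a triple $\rho=(j,a,r)$ with $K_j\le P$ and $0\le r<a\le P$. It has level $j$ and direction $a$. It \emph{contains} the numbers $T\equiv r\pmod a$ with $K_j^{100}P\le T\le h(a)$. The ray of a long machine $i$ of level $j$ is $(j,a_i,T_i\bmod a_i)$, and it contains $T_i$. A ray is \emph{occupied} if it is the ray of some machine, and $\Top(\rho)$ is then the largest target of such a machine.

We cannot afford to guess the occupied rays of every level exactly. However, we can guess a small superset.

\begin{lemma}\label{lem:container}
Let $K=K_j\le P$. In time $K^{O(P/K)}P^{O(1)}$ one can list $K^{O(P/K)}$ sets, each of at most $K^{14}P$ rays of level $j$, such that one of them contains all occupied rays of level $j$.
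\end{lemma}
\begin{proof}
Let $s=\lceil P/K\rceil$. For a long machine $i$ of level $j$, let $y_i$ be its $a_i$-head and $v_i=\ell(y_i)+a_i\le4K^2P$. The pair $(v_i,a_i)$ determines the ray of $i$. Let $X$ be the set of these pairs.

The \emph{profile} of a list of at most $s$ pairs $(v,a)$, with $1\le a\le P$ and $a<v\le4K^2P$, consists of the three multisets formed by the numbers $v$, $a$, and $v-a$. There are at most $\binom{4K^2P+s}{s}^3\le K^{12s}$ possible profiles. For each of them, a dynamic program over sub-multisets finds a list with this profile, if one exists, in time $2^{O(s)}P^{O(1)}$. Let $\mathcal F$ be the family of all sets of pairs that arise from one of the lists found by replacing each second entry with a $K$-related number. Then $|\mathcal F|\le K^{14s}$.

We claim that $\mathcal F$ contains every subset of $X$ with at most $s$ elements. Choose one machine $i$ for each pair of the subset, and let $(v_i,a'_i)$ be the pairs of the list found for its profile. Remove the head and one further job of size $a_i$ from each chosen machine. Since the profiles agree, we can redistribute these so that machine $i$ receives a head $y_{\pi(i)}$ of load $v_i-a'_i$ and a job of size $a'_i$, for some permutation $\pi$. This is again a solution. The new diversity of $i$ is at least $\lambda(y_{\pi(i)})=\lambda(x_{\pi(i)})$, and by~\eqref{eq:pot} equality holds for all $i$. Outside its new head, machine $i$ holds jobs of sizes $a_i$ and $a'_i$. These are $K$-related by Lemma~\ref{lem:div}(c), which proves the claim.

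Let $N(\sigma)$ be the number of members of $\mathcal F$ that contain a set $\sigma$. For each of the at most $2^s|\mathcal F|$ sets $\sigma$ with $N(\sigma)>0$, output the rays given by the pairs in
\[
 X_\sigma=\{\xi: N(\sigma\cup\{\xi\})\ge N(\sigma)/K^{14}\}\ .
\]
Members of $\mathcal F$ have at most $s$ elements, so $|X_\sigma|\le sK^{14}\le K^{14}P$. Also $\sigma\subseteq X_\sigma$. Now start with $\sigma=\emptyset$ and add an element of $X\setminus X_\sigma$ as long as there is one. Each step divides $N(\sigma)$ by more than $K^{14}$. After $s$ steps we would have $N(\sigma)<1$, contrary to the claim. So the process stops earlier, with $X\subseteq X_\sigma$.
\end{proof}

\subsection{Algorithm}\label{sec:sweep}
We compute a predicted direction $\hat a(T)$ for every $T\le2P^5$. Guess $h$, and for each $j$ with $K_j\le P$ guess
\begin{itemize}
\item a set of \emph{candidates} from the list of Lemma~\ref{lem:container},
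\item a subset of at most $3P/K_j$ of these, called \emph{sentinels}, and
\item a bit string $\beta_j$ of length $3K_j^{14}P$ with at most $3P/K_j$ zeros.
\end{itemize}
The number of combinations is $R^{O(d)}\prod_jK_j^{O(P/K_j)}=R^{O(d)}$, because $\sum_jP\log(K_j)/K_j=O(d)$.

Initially all candidates are \emph{alive} and all sentinels are \emph{active}. These two attributes are independent. For $T=1,\dots,2P^5$ do the following.
\begin{enumerate}
\item Look for an active sentinel $(j,a,r)$ and an alive candidate $(j',a',r')$, both containing $T$, such that $j'\le j$ and $a,a'$ are not $K_j$-related. While such a pair exists, take the lexicographically first one and read the next bit of $\beta_j$. If it is $1$, kill the candidate. If it is $0$, deactivate the sentinel.
\item Among the alive candidates containing $T$, select one of least level and let $\hat a(T)$ be its direction. If there is none, let $\hat a(T)=1$.
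\end{enumerate}
There are at most $2K_j^{14}P$ candidates of level at most $j$, so $\beta_j$ never runs out. Finally, sort the machines lexicographically by $(\hat a(T_i),\,T_i\bmod\hat a(T_i),\,T_i)$.

\subsection{Analysis}
Call $(T,\rho)$ an \emph{incidence} of level $j$ if some long machine has target $T$ and ray $\rho=(j,a,r)$. It is \emph{good} if $T<\Top(\rho)$ and $\hat a(T)$ is $K_j$-related to $a$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:sweep}
For some guess, in which $h$ is correct, the following holds for all $j$. For each good incidence $(T,\rho)$ of level $j$, a candidate of level at most $j$ is selected at time $T$. There are at most $K_j^{30}P$ bad incidences of level $j$.
\end{lemma}
\begin{proof}
Take the correct $h$ and candidate sets that include all occupied rays. The sentinels will be occupied rays. Let a bit that is read for sentinel $\sigma$ at time $T$ be $1$ exactly if $T\le\Top(\sigma)$, and let unread bits be $1$. Each sentinel causes at most one zero, and it is active up to and including time $\Top(\sigma)$.

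By Lemma~\ref{lem:exchange}(b), an occupied ray $\rho$ is never killed at a time $T<\Top(\rho)$. So for every incidence $(T,\rho)$ of level $j$ with $T<\Top(\rho)$, the selected candidate has level at most $j$. This proves the first statement.

Fix $j$ and let $K=K_j$. A \emph{conflict} of a candidate $\rho'=(j',a',r')$ with $j'\le j$ is an incidence $(T,\rho)$ with $\rho=(j,a,r)$ such that $\rho'$ contains $T$ and $a,a'$ are not $K$-related. This notion does not depend on the sentinels. Each $\rho$ occurs in at most four conflicts of $\rho'$. Indeed, their values of $T$ are congruent modulo $\lcm(a,a')$. The largest one satisfies $T\le h(a')\le2T_{i'}$ for a long machine $i'$ with direction $a'$. Lemma~\ref{lem:exchange}(c) then gives $\lcm(a,a')>T/4$.

Call a conflict $(T,\rho)$ of $\rho'$ \emph{early} if no conflict $(T',\sigma)$ of $\rho'$ with $T'\le T$ has a sentinel $\sigma$. After such a conflict with a sentinel, $\rho'$ is dead already in Step~2 at time $T'$. Hence every bad incidence $(T,\rho)$ of level $j$ with $T<\Top(\rho)$ is an early conflict of the candidate selected at time $T$.

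Make each occupied ray of level $j$ a sentinel independently with probability $K^{-15}$. The expected number of sentinels is at most $P/K$. Each of the at most $2K^{14}P$ candidates has at most $4K^{15}$ early conflicts in expectation. By Markov's inequality, some outcome has at most $3P/K$ sentinels and at most $24K^{29}P$ early conflicts. This choice can be made separately for each level. At most $K^{14}P$ further incidences have $T=\Top(\rho)$.
\end{proof}

Fix such a guess. The algorithm does not distinguish machines with equal targets, so we may assume that they are sorted by level and then by ray. A \emph{run} is a set of consecutive machines. The machines of one incidence form a run, and we call them good or bad accordingly.

We now fix one head for each machine. If $i$ is good, then $T_i\le h(\hat a(T_i))$, so $\hat a(T_i)$ is abundant on $i$ by Lemma~\ref{lem:exchange}(d). In this case take the $\hat a(T_i)$-head. If $i$ is bad, take the $a_i$-head. If $i$ is short, its head is all of $x_i$. A head of level $j$ has the diversity of its machine and load at most $K_j^{100}P$.

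\begin{lemma}\label{lem:runs}
The machines of level $j$ can be partitioned into $O(K_j^{100}P)$ runs with constant head load. The set $M_H$ can be partitioned into $O(H^2P)$ runs with constant tail load.
\end{lemma}
\begin{proof}
Head and tail loads are constant on each incidence. With $\kappa=(2H)^{0.01}$, the machines in $M_H$ occupy at most $2\kappa^{14}P$ rays. Each of these has direction at least $P/\kappa$ and thus contains $O(H\kappa)$ numbers below $2HP$. This proves the second statement.

Let $K=K_j$. The short machines of level $j$ need at most $K^{100}P$ runs, one for each target. The bad ones need at most $K^{30}P$. Group the good ones by $a=\hat a(T_i)$ and $T_i\bmod a$. By Lemma~\ref{lem:sweep} there are at most $2K^{14}P$ groups, and the head load is constant on each.

Let $i^-$ and $i^+$ be the first and last machine of a group. Consider a machine $i$ between them with $T_{i^-}<T_i<T_{i^+}$. It has $\hat a(T_i)=a$ and the same residue modulo $a$. Lemma~\ref{lem:exchange}(a), applied to $i$ and $i^+$, gives $\lambda(x_i)\le K$. As $T_i>K^{100}P$, machine $i$ is long, and so $a$ is $K(i)$-related to $a_i$. Since $T_i\le h(a)$, the size $a$ is abundant on $i$ by Lemma~\ref{lem:exchange}(d). Applying part (a) to $i^-$ and $i$ now gives $\lambda(x_{i^-})\le\lambda(x_i)$. Hence $i$ has level $j$.

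Taking the two extreme targets separately, each group is therefore covered by three runs that consist of its members and bad machines of level $j$. The runs of different groups are disjoint. Removing a bad incidence creates at most one more run.
\end{proof}

\section{Cutting Machines into Pieces}\label{sec:cut}
Higher levels have more runs. To compensate, we cut their heads into pieces with few distinct loads. We first limit the number of distinct heads by the counting argument of Eisenbrand and Shmonin~\cite{ES}.

\begin{lemma}\label{lem:support}
Consider a list of nonempty multisets of load at most $U$. One can replace each entry by an entry of equal load so that the sum of the list is unchanged and only $O(U)$ distinct multisets are used.
\end{lemma}
\begin{proof}
Among all such replacements that preserve the sum, take one whose vector $\mu$ of multiplicities is lexicographically least. Let $s$ be the size of its support. Map each subset of the support to its sum and its multiset of loads. If two subsets $I\ne J$ had the same image, then both vectors $\mu\pm(\mathbf 1_I-\mathbf 1_J)$ would be admissible, and one of them is smaller than $\mu$. An image is a pair of partitions of an integer that is at most $sU$. Hence $2^s\le e^{O(\sqrt{sU})}$.
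\end{proof}

\begin{lemma}\label{lem:sums}
For multisets of jobs $F$ and $G$, the multiset $F+G$ has at least $\lambda(F)\,\ell(G)/(2P)$ distinct subset sums.
\end{lemma}
\begin{proof}
Let $n_a$ be the number of residues modulo $a\le P$ that are attained by subset sums of $F$. Start with $F'=\emptyset$ and add jobs of $F$ as long as one of them enlarges the set $\Sigma$ of residues attained by $F'$. At the end $|F'|<|\Sigma|\le n_a$, and all other jobs of $F$ lie in the stabilizer of $\Sigma$. This stabilizer is $g\Z/a\Z$ for a divisor $g$ of $a$ with $a/g\le n_a$. Thus $\lambda(F)\le P/g+|F'|\le2Pn_a/a$.

Now add the jobs of $G$ to $F$ one at a time. A job of size $a$ creates at least $n_a\ge a\lambda(F)/(2P)$ new subset sums, since it increases the maximum of every attained residue class.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $K=K_j$ with $j\ge1$. Let $Y$ be a family of $O(K^{100}P)$ multisets of jobs, each with diversity greater than $\sqrt K$ and load at most $K^{100}P$. Then there is a set $V_j$ of at most $P/K^{0.01}$ positive integers such that each $y\in Y$ can be partitioned into pieces with loads in $V_j$.
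\end{lemma}
\begin{proof}
Let $r=6000$ and $y\in Y$. Let $H$ be the least power of two with $H\ge K^{0.45}$ and $\ell(y)\le HP$. We first find $r$ disjoint parts of $y$ with at least $M=\lceil HK^{0.04}\rceil$ subset sums each. If $H<2K^{0.45}$, any $r$ disjoint parts of $M$ jobs will do, and they exist because $|y|\ge\sqrt K-1$.

Otherwise $\ell(y)>HP/2\ge K^{0.45}P$. Let $t=\lceil K^{0.2}\rceil$. Every multiset $x$ with $\lambda(x)\ge t$ has a part with at most $t^2$ jobs and diversity at least $t$. Indeed, by Lemma~\ref{lem:div} we can take $t$ jobs of distinct sizes if they exist, and $\min\{x,t\}$ otherwise. Since $rt^2+t\le\sqrt K$, we can remove $r$ such parts $F_1,\dots,F_r$ from $y$ in turn. The rest contains disjoint parts $G_1,\dots,G_r$ of load at least $HP/(4r)$ each. By Lemma~\ref{lem:sums}, each $F_l+G_l$ has at least $tH/(8r)\ge M$ subset sums.

Fix $M$ subset sums of each of the $r$ parts. Consider the $M^r$ tuples $(u_0,\dots,u_r)$ in which $u_l$ is one of the fixed sums of part $l$ for $l\ge1$, and $u_0=\ell(y)-u_1-\dots-u_r$. Each tuple gives the loads of a partition of $y$, in which we ignore empty pieces. Let $Z_0,\dots,Z_r$ be independent random subsets of $\{0,\dots,HP\}$ that contain each number independently with probability $\pi=1/(HK^{0.02})$. Let $N$ count the tuples with $u_l\in Z_l$ for all $l$. Since $H\le2K^{100}$,
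\[
 \mathbb E[N]=M^r\pi^{r+1}\ge K^{120}\pi\ge1\ .
\]
At most $M^{r-c}$ tuples agree with a given tuple on a given set of $c\le r$ coordinates. Therefore
\[
 \mathbb E[N^2]\le\mathbb E[N]+\mathbb E[N]^2\Bigl(1+\frac1{M\pi}\Bigr)^{r+1}\le4\,\mathbb E[N]^2\ ,
\]
and $N>0$ with probability at least $1/4$.

Repeat the experiment $\lceil400\ln K\rceil$ times for each of the $O(\log K)$ possible values of $H$. A given $y$ fails in all its trials with probability at most $K^{-101}$. Let $V_j$ consist of all sampled positive numbers and the loads of all $y$ that fail. Its expected size is $O(P\log^2(K)/K^{0.02})$, which is at most $P/K^{0.01}$.
\end{proof}

Number the machines $0,\dots,m-1$ in the order of Section~\ref{sec:order}. From now on let $q=10^{-5}$. For multisets $w_0,\dots,w_{m-1}$, write $w_{k,r}$ for the sum of all $w_i$ with $i\equiv r\pmod{2^k}$, and let $w=w_{0,0}$.

\begin{proposition}\label{prop:structure}
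In time $R^{O(d)}$ one can list pairs consisting of an order of the distinct targets and a set $V\subseteq\{1,\dots,2P^5\}$ with $|V|\le d$, such that the following holds for one of them. There are multisets $w_i$ supported on $D\cup V$ with $\ell(w_i)=T_i$, the instance with jobs $b$ and targets $w$ is feasible, and
\[
 \Phi_q(w_{k,r}-2^{-k}w)=O(PR)\qquad\text{for all }k\ge0\text{ and }0\le r<2^k\ .
\]
\end{proposition}
\begin{proof}
Take the order from Lemma~\ref{lem:sweep}. A \emph{layer} is either the list of heads of one level or the list of tails of one set $M_H$. Apply Lemma~\ref{lem:support} to each layer. Then permute the entries of each load so that equal entries follow one another among the machines with that load. The result is still a solution. By Lemma~\ref{lem:runs}, the heads of level $j$ are now constant on each of $O(K_j^{100}P)$ runs, and the tails of $M_H$ are constant on each of $O(H^2P)$ runs.

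For $j\ge1$, partition the heads of level $j$ by Lemma~\ref{lem:cut}, treating equal heads equally, and keep in $V_j$ only the loads that are used. Let every job in a tail or in a head of level $0$ be a piece by itself. Let $w_i$ be the multiset of loads of the pieces on machine $i$, and let $V=\bigcup_jV_j$. The pieces show that the instance with targets $w$ is feasible.

Since $K_j^{0.01}\ge R^{2^j}$, we have $|V|\le P/R\le d$. Each $V_j$ is a subset of $\{1,\dots,K_j^{100}P\}$ with at most $P/K_j^{0.01}$ elements. So the logarithm of the number of choices for $V$ is $O\bigl(\sum_{j\ge1}P\log(K_j)/K_j^{0.01}\bigr)=O(d)$.

In a run of $N$ machines, the number of indices congruent to $r$ differs from $2^{-k}N$ by less than one. Thus the contribution of a layer to $w_{k,r}-2^{-k}w$ has load at most its number of runs times the largest load of an entry. Lemma~\ref{lem:phi}(a) bounds $\Phi_q$ of these contributions, up to constant factors, by
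\begin{align*}
 P^{1-2q}\,(K_0^{200}P^2)^q&=O(PR)&&\text{for the heads of level }0,\\
 (P/K_j^{0.01})^{1-2q}\,(K_j^{200}P^2)^q&\le PK_j^{-0.007}&&\text{for the heads of level }j\ge1,\\
 (P/H^{0.02})^{1-2q}\,(H^3P^2)^q&\le PH^{-0.01}&&\text{for the tails of }M_H.
\end{align*}
The last line uses Lemma~\ref{lem:few}. Summing over all $j$ and all powers of two $H$ gives $O(PR)$.
\end{proof}

\section{Main Result}\label{sec:main}
To bound the targets we use the key result behind the previous algorithm.

\begin{proposition}[Rohwedder~{\cite[Section~2]{Roh}}]\label{prop:mod}
Let $a\in D$ and let $B$ be the set of machines with $T_i\ge P^4$. An instance of Multiway Partitioning is feasible if its jobs can be assigned so that every machine outside $B$ has load $T_i$, every machine in $B$ has load congruent to $T_i$ modulo $a$, and at least $P^2|B|$ jobs of size $a$ are on machines of $B$.
\end{proposition}

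Guess $a\in D$ and let $W=aP^4$. Split every machine with $T_i\ge2W$ into machines with target $W$ and one machine with target in $[W,2W)$. Every solution of the new instance gives a solution of the old one.

Conversely, take a solution of the old instance. Let $\Lambda$ be the total load of its machines with $T_i\ge P^4$, and let $a$ be a most frequent size on them. Move the jobs of each split machine to the last of its parts and leave the other parts empty. In the new instance $|B|\le\Lambda/P^4$, and at least $\Lambda/P^2$ jobs of size $a$ are on machines of $B$. So the new instance is feasible by Proposition~\ref{prop:mod}. At the cost of $d$ guesses, we may thus assume that all targets are at most $2P^5$.

\subsection{Algorithm}
All vectors are now indexed by $\{1,\dots,2P^5\}$. A \emph{refinement} is a vector $x-e_t$, where $x$ is a multiset with $\ell(x)=t\ge0$. In particular, $0$ is a refinement. Let $\tau$ be the multiset of targets, and let $k^*$ be the least integer with $2^{k^*}>\ell(b)$. Note that $m\le\ell(b)$.

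Try every order and set $V$ from Proposition~\ref{prop:structure}. Let $\tau_{k,r}$ be the multiset of targets of the machines $i\equiv r\pmod{2^k}$. A \emph{state} is a vector of the form
\[
 \lfloor2^{-k}b\rfloor-\tau_{k,r}+\delta-e_u-e_{u'}\ ,
\]
where $0\le k\le k^*$, $0\le r<2^k$, $0\le u,u'\le2P^5$, and $\delta\in\Z^{D\cup V}$ satisfies $\Phi_q(\delta)\le C'PR$ for a sufficiently large constant $C'$.

Mark the zero vector. As long as there is an unmarked state $\gamma$ and marked vectors $\gamma',\gamma''$, possibly equal, such that $\gamma-\gamma'-\gamma''$ is a refinement, mark $\gamma$. Accept if $b-\tau$ becomes marked.

\subsection{Analysis}
Machines with equal targets are consecutive. For fixed $k$, the vector $\tau_{k,r}$ therefore changes at no more than $2P^5+1$ values of $r$, which are given by the boundaries between targets modulo $2^k$. By Lemma~\ref{lem:phi}(b) there are $R^{O(d)}$ choices for $\delta$. So there are $R^{O(d)}k^*$ states, and marking takes time polynomial in this number.

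\begin{lemma}\label{lem:sound}
If the algorithm accepts, the instance is feasible.
\end{lemma}
\begin{proof}
Every marked vector is a sum of refinements, and hence a sum of \emph{merges} $e_u+e_{u'}-e_{u+u'}$ with $u,u'\ge1$. Write $b-\tau$ as such a sum. Start with every job in a set of its own and process the merges by increasing $u+u'$. For each one, unite a set of load $u$ with a set of load $u'$.

Coordinate $u$ of the sum says that $b_u$ plus the number of sets of load $u$ that are created equals $\tau_u$ plus the number that are consumed. All creations precede all consumptions. So the required sets always exist, and exactly $\tau_u$ sets of load $u$ remain.
\end{proof}

\begin{lemma}\label{lem:complete}
If the instance is feasible, the algorithm accepts.
\end{lemma}
\begin{proof}
Take the order, the set $V$, and the multisets $w_i$ from Proposition~\ref{prop:structure}. Apply Lemma~\ref{lem:halve} to $(b,w,0)$ with $S=D\cup V$, and define
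\[
 \gamma_{k,r}=(w_{k,r}-\tau_{k,r})+(b_{k,r}-f_{k,r}-o_{k,r})\ .
\]
Then $\gamma_{0,0}=b-\tau$, and $\gamma_{k,r}$ is the sum of its two children and a refinement. For $k\le k^*$ it is a state, with $e_u+e_{u'}=o_{k,r}$ and
\[
 \delta=(w_{k,r}-2^{-k}w)+(2^{-k}w-f_{k,r})+(b_{k,r}-2^{-k}b)+(2^{-k}b-\lfloor2^{-k}b\rfloor)\ .
\]
Indeed, the first term has $\Phi_q=O(PR)$ by Proposition~\ref{prop:structure}. The other three have $\Phi_q=O(P)$ by Lemma~\ref{lem:halve}, since $t^q\le1+t^{1/20}$ for $t\ge0$ and there are at most $2d$ coordinates.

It remains to show that $\gamma_{k,r}$ is marked for $k=k^*$. At most one machine has an index congruent to $r$, so $w_{k,r}-\tau_{k,r}$ is a refinement. Add to it, one at a time, the refinements given by the machines in a solution of $(b_{k,r},f_{k,r},o_{k,r})$. All entries of $2^{-k}b$ and $2^{-k}w$ are below $1$. Hence $\lfloor2^{-k}b\rfloor=0$ and $\Phi_q(w_{k,r})=O(PR)$. Moreover, $b_{k,r}$ and $f_{k,r}$ have load at most $3P$, so all their sub-multisets have $\Phi_q\le3P$. Every partial sum is therefore a state, and they are marked one after the other.
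\end{proof}

\paragraph{Makespan Minimization on Uniform Machines.}
We use the same reduction as~\cite{Roh}. To test a makespan $U$, set $T_i=\lfloor s_iU\rfloor$ and discard machines with $T_i=0$. Reject if the targets sum to less than $\ell(b)$, and otherwise add jobs of size $1$ until the sums agree. The resulting instance of Multiway Partitioning is feasible exactly if makespan $U$ is attainable. It has the same $P$ and at most one new size, so the bound $R^{O(d)}$ is unaffected. The optimum equals $t/s_i$ for some speed $s_i$ and some integer $t\le\ell(b)$. One binary search over $t$ for each distinct speed finds it. Since $d\log(2P/d)=O(P)$, this proves Theorem~\ref{thm:main} for explicitly listed jobs and machines.

\section{High-Multiplicity Encoding}\label{sec:hm}
Now let each distinct processing time and each distinct speed be given once, with its multiplicity in binary. The reductions of Section~\ref{sec:main} can be carried out on these multiplicities. The guesses depend only on $P$ and $D$, and the dynamic program needs only the vectors $b$ and $\tau$ and has $k^*=\enc^{O(1)}$. So the optimal makespan is computed in time $R^{O(d)}\enc^{O(1)}$.

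A schedule is output as a list of records, each consisting of a speed, a multiset of jobs, and the number of machines of that speed that receive it. To construct it, store the first derivation of every marked state. Following these derivations yields the multiplicity of each of the $P^{O(1)}$ distinct merges in Lemma~\ref{lem:sound}. All multiplicities are at most $\ell(b)$, since each merge has coordinate sum $1$.

Keep equal job sets as one record with a counter. To perform $c$ copies of a merge, set aside $c$ sets for each of its two loads, which splits at most two records. Pairing the two lists in order produces at most as many records as they contain together. Thus only $P^{O(1)}$ records ever arise. Finally, undo the splitting of large targets separately for each speed. This cuts a list of records into consecutive groups of equally many sets, which at most doubles the number of records, and pairs it with one more list. Deleting the added unit jobs completes the proof of Theorem~\ref{thm:main}.

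\begin{thebibliography}{99}

\bibitem{BG} I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra and its Applications}, 41:1--9, 1981.

\bibitem{BDJR} S.~Berndt, M.~A. Deppert, K.~Jansen, and L.~Rohwedder. Load balancing: The long road from theory to practice. In \emph{Proceedings of ALENEX}, 2022.

\bibitem{BW} K.~Bringmann and P.~Wellnitz. On near-linear-time algorithms for dense subset sum. In \emph{Proceedings of SODA}, 2021.

\bibitem{CJZ} L.~Chen, K.~Jansen, and G.~Zhang. On the optimality of approximation schemes for the classical scheduling problem. In \emph{Proceedings of SODA}, pages 657--668, 2014.

\bibitem{Dyc} H.~Dyckhoff. A new linear programming approach to the cutting stock problem. \emph{Operations Research}, 29(6):1092--1104, 1981.

\bibitem{ES} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Operations Research Letters}, 34(5):564--568, 2006.

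\bibitem{EG} P.~Erd\H os and R.~L. Graham. On a linear diophantine problem of Frobenius. \emph{Acta Arithmetica}, 21:399--408, 1972.

\bibitem{GM} Z.~Galil and O.~Margalit. An almost linear-time algorithm for the dense subset-sum problem. \emph{SIAM Journal on Computing}, 20(6):1157--1189, 1991.

\bibitem{Jan} K.~Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.

\bibitem{JKPT} K.~Jansen, K.~Kahler, L.~Pirotton, and M.~Tutas. New algorithm for combinatorial $n$-folds and applications. arXiv:2409.04212.

\bibitem{JOS} K.~Jansen, F.~Ohnesorge, and B.~Schumacher. Canonical truncation for mixed-integer and combinatorial $n$-fold optimization. arXiv:2611.16820, 2026.

\bibitem{JR} K.~Jansen and L.~Rohwedder. On integer programming, discrepancy, and convolution. \emph{Mathematics of Operations Research}, 48(3):1481--1495, 2023.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics}, 41(2):167--172, 1982.

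\bibitem{KK} D.~Knop and M.~Kouteck\'y. Scheduling meets $n$-fold integer programming. \emph{Journal of Scheduling}, 21(5):493--503, 2018.

\bibitem{KoKu} T.~Koana and S.~Kumabe. High-multiplicity bin packing is FPT. arXiv:2609.16923, 2026.

\bibitem{KZ} M.~Kouteck\'y and J.~Zink. Complexity of scheduling few types of jobs on related and unrelated machines. In \emph{Proceedings of ISAAC}, pages 18:1--18:17, 2020.

\bibitem{McN} R.~McNaughton. Scheduling with deadlines and loss functions. \emph{Management Science}, 6(1):1--12, 1959.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{MW} M.~Mnich and A.~Wiese. Scheduling and fixed-parameter tractability. \emph{Mathematical Programming}, 154:533--562, 2015.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combinatorics, Probability and Computing}, 15:229--251, 2006.

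\bibitem{Roh} L.~Rohwedder. ETH-tight FPT algorithm for makespan minimization on uniform machines. In \emph{Proceedings of ICALP}, 2025. arXiv:2501.04859.

\end{thebibliography}
\end{document}
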